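\documentclass[letterpaper,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Solve}{\textsc{Solve}}

\begin{document}

\title{Dynamic Controllability of Conditional Simple Temporal Networks
is Fixed-Parameter Tractable in Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Checking whether a Conditional Simple Temporal Network is dynamically
controllable is PSPACE-complete. The known algorithms that are fast for a
small number $k$ of propositional variables need memory exponential in $k$,
while the known polynomial-space algorithms take time exponential in the
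number of tasks. We show that the two advantages can be had together. Up to
polynomial factors, the problem is solvable in polynomial space and:
(1) for polynomially bounded integer weights, in time $(4+\eta)^k$ for any
fixed $\eta>0$, or $(2+\eta)^k$ if execution times are integers, where the
base $2$ is optimal under the Strong Exponential Time Hypothesis;
(2) for arbitrary weights given in binary, in time $2^{O(k\log k)}$.
\end{abstract}

\section{Introduction}

A \emph{Simple Temporal Network} (STN)~\cite{DMP} asks for execution times
of some tasks subject to difference constraints. In a \emph{Conditional
Simple Temporal Network} (CSTN)~\cite{TVP}, tasks and constraints may depend
on propositional variables, whose values the planner learns by executing
designated observation tasks. The network is \emph{dynamically controllable}
if the planner can meet all the applicable constraints while basing each
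decision on earlier observations only. CSTN-DC is the problem of deciding
this. We write $n$ for the number of tasks, $k$ for the number of variables
and $L$ for the length of the input. When the weights are integers,
$W\ge1$ bounds their absolute values.

Two kinds of algorithms are known. The first kind stores information on all
the scenarios at once. Comin and Rizzi~\cite{CoR} reduce CSTN-DC to a mean
payoff game with at least $2^k$ vertices, and obtain time $2^{5k}WL^{O(1)}$.
With the recent polynomial-time algorithms for these games~\cite{OAI,Comin},
their reduction gives time $2^{O(k)}L^{O(1)}$, still in exponential space.
The propagation algorithms of~\cite{HPC,HP} store labeled constraints, whose
number can be exponential in $k$ as well.

The second kind explores one execution at a time. In this way Cairo and
Rizzi~\cite{CaR} placed CSTN-DC in PSPACE, matching their hardness proof, and
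Bhargava and Williams~\cite{BW} did the same for richer networks. These
algorithms try all the execution times of all the tasks. The one
in~\cite{CaR} takes time $2^{O(n(n+\log W))}$, and is exponential in $n$ even
when $k=0$. Cairo and Rizzi ended their paper by asking for a practical
algorithm that keeps the polynomial bound on memory.

In this work we answer the worst-case side of their question: exponential
memory is not needed to confine the exponential running time to $k$.
Theorem~\ref{thm:small} gives time $(4+\eta)^k(LW)^{O(1)}$ and space
$(LW)^{O(1)}$. The space is polynomial when the weights are polynomially
bounded, a case which is already PSPACE-complete~\cite{CaR}. The dependence
on $k$ is better than that of~\cite{CoR}, and for integer execution times the
base drops to $2+\eta$, which is essentially optimal.
Theorem~\ref{thm:large} removes the dependence on $W$, giving time
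$2^{O(k\log k)}L^{O(1)}$ and space $L^{O(1)}$ on all inputs. We do not reach
single-exponential time for exponentially large weights, and we make no
experimental claims.

Both algorithms raise lower bounds on execution times, as in~\cite{HPC,CoR}.
Both mix tabulation with recursion, a familiar source of time--space
tradeoffs~\cite{KP}. The obstacle specific to CSTNs is that the order of the
observations is unknown and varies with the scenario. Our main idea is that,
whatever this order is, the beginning of a strategy is determined by its
schedules on a small \emph{fixed} set of scenarios, namely a universal set in
the sense of~\cite{NSS}.

Section~\ref{sec:background} collects the definitions and the facts needed
by both algorithms. Section~\ref{sec:small} treats small weights by
elementary means. Section~\ref{sec:large} treats arbitrary weights, using the
recent polynomial-time algorithm for $\ell_\infty$
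contractions~\cite{OAI,Fearnley} as a black box. Neither of these two
sections depends on the other.

\section{Background}
\label{sec:background}

\subsection{Conditional Simple Temporal Networks}

We use the model of~\cite{HPC,CaR}.

\begin{defn}[Scenarios, labels]
Let $\PP$ be a finite set of propositional variables. A \emph{scenario}
assigns $0$ or $1$ to all of them, and a \emph{partial scenario} $h$ to some
of them. The variables not assigned by $h$ are \emph{free}, and $\Sigma[h]$
is the set of scenarios that extend $h$. A \emph{label} is a possibly empty
conjunction of literals.
\end{defn}

\begin{defn}[CSTN]
A CSTN $\Gamma$ has a set $\T$ of tasks, a label $\LL(X)$ for each task $X$,
a distinct observation task $O_p\in\T$ for each $p\in\PP$, and a set of
labeled constraints $(Y-X\le\delta,\ell)$, where $\ell$ implies
$\LL(X)\wedge\LL(Y)$. The number $\delta$ is the \emph{weight} of the
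constraint. The constraint \emph{applies} in the scenarios that satisfy
$\ell$.
\end{defn}

\begin{defn}[Dynamic controllability]
An \emph{execution strategy} gives a time $\sigma(s,X)\in\mathbb{R}$ to each
task $X$ in each scenario $s$ that satisfies $\LL(X)$. We put
$\sigma(s,X)=\infty$ in the other scenarios. The strategy is \emph{viable} if
$\sigma(s,Y)-\sigma(s,X)\le\delta$ for every constraint that applies in $s$.
The \emph{history} of $s$ at time $t$ is the restriction of $s$ to the
variables $p$ with $\sigma(s,O_p)<t$. The strategy is \emph{dynamic} if
$\sigma(s',X)=\sigma(s,X)$ whenever $t=\sigma(s,X)$ is finite and $s,s'$ have
the same history at $t$. The network is \emph{dynamically controllable} if it
has a viable dynamic strategy.
\end{defn}

In \emph{integer-time} CSTN-DC, all the execution times are required to be
integers, so the planner needs one unit of time to react. From now on all
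weights are integers. Rational weights are reduced to this case by clearing
denominators, which keeps the input length polynomial.

\subsection{Solutions on a partial scenario}

Our recursive calls work on a network without task labels, in which the
variables assigned by some $h$ are known from the start. A \emph{schedule} is
a map $x$ from tasks to times, and $\sigma(s)$ is the schedule
$\sigma(s,\cdot)$. Two schedules $x,x'$ \emph{agree up to $t$} if
$x(X)=x'(X)$ whenever $\min\{x(X),x'(X)\}\le t$. We say that $p$ is
\emph{observed before $t$} in $x$ if $x(O_p)<t$.

\begin{defn}[Causal map, solution]
A map $\sigma\colon\Sigma[h]\times\T\to\mathbb{R}$ is \emph{causal} if, for
all $X\in\T$ and all $s,s'\in\Sigma[h]$ that differ in exactly one variable
$p$,
\[
\sigma(s,X)\le\sigma(s,O_p)\ \Longrightarrow\ \sigma(s',X)\le\sigma(s,X).
\]
It is a \emph{solution on $h$} if, in addition, each $\sigma(s)$ satisfies
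the constraints that apply in $s$.
\end{defn}

The next three lemmas restate known facts in the form we need. See
\cite[Lemma~1]{CaR} for the first, \cite{CoR,CaR} for the second, and
\cite{CHPR} for the third. We prove them for completeness.

\begin{lem}[Locality]
\label{lem:local}
Let $\sigma$ be causal and $s,s'\in\Sigma[h]$. If $s'$ coincides with $s$ on
every free variable observed before $t$ in $\sigma(s)$, then $\sigma(s)$ and
$\sigma(s')$ agree up to $t$.
\end{lem}
\begin{IEEEproof}
Suppose first that $s,s'$ differ only in $p$. Causality for $X=O_p$, in both
directions, gives $\sigma(s',O_p)=\sigma(s,O_p)\ge t$. If $\sigma(s,X)\le t$
then $\sigma(s',X)\le\sigma(s,X)$, and symmetrically. So the two schedules
agree up to $t$. In particular, the same variables are observed before $t$ in
both. The general case follows by changing one variable at a time.
\end{IEEEproof}

A \emph{retiming} is an increasing bijection $\varphi$ of $\mathbb{R}$ with
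$\varphi(t+1)=\varphi(t)+1$.

\begin{lem}[Closure]
\label{lem:closure}
The pointwise minimum of two causal maps is causal, and that of two solutions
is a solution. If $\sigma$ is a solution and $\varphi$ is a retiming, then
$\varphi\circ\sigma$ is a solution.
\end{lem}
\begin{IEEEproof}
Let $\sigma=\min\{\sigma_1,\sigma_2\}$, and say that
$\sigma(s,X)=\sigma_1(s,X)$. If $\sigma(s,X)\le\sigma(s,O_p)$, then
$\sigma_1(s,X)\le\sigma_1(s,O_p)$, and hence
$\sigma(s',X)\le\sigma_1(s',X)\le\sigma(s,X)$. Likewise
$\sigma(s,Y)\le\sigma_1(s,Y)\le\sigma(s,X)+\delta$ for a constraint that
applies in $s$. A retiming preserves every inequality $t\le t'+\delta$ with
$\delta$ an integer.
\end{IEEEproof}

\begin{lem}[Normal form]
\label{lem:normal}
Let $H=n(W+1)+1$. Add to $\Gamma$ a task $Z$ and, for each original task
$X$, the constraints
\begin{itemize}
\item $X-Z\le H$, with the empty label;
\item $X-Z\le H-1$, with label $\LL(X)$;
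\item $Z-X\le -H$, with label $\neg l$, for each literal $l$ of $\LL(X)$.
\end{itemize}
Then erase the task labels. The network $\Gamma$ is dynamically controllable
iff the new network has a solution on $\emptyset$ with values in $[0,H]$ and
with $Z$ at time $0$. The same holds with integer times on both sides.
\end{lem}
\begin{IEEEproof}
Let $\sigma$ be viable and dynamic. If $s,s'$ differ only in $p$ and
$t\le\sigma(s,O_p)$ is finite, then $\sigma(s)$ and $\sigma(s')$ agree up to
$t$. Indeed, at the first time where they disagree, the two histories would
be equal. In each schedule, move the first execution time to $0$ and shorten
to $W+1$ every longer gap between consecutive execution times. Put $Z$ at
$0$ and the unexecuted tasks at $H$. A difference between two execution times
either is unchanged, or keeps its sign and exceeds $W$ in absolute value both
before and after the change. So all the constraints hold. The new time of an
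executed task $X$ depends only on the old schedule up to $\sigma(s,X)$, and
the order of the executed tasks is preserved. So the new map is causal.

Conversely, a solution puts $X$ at a time at most $H-1$ if $s$ satisfies
$\LL(X)$, and at $H$ otherwise. Discarding the tasks at $H$ gives a viable
strategy, which is dynamic by Lemma~\ref{lem:local}. Both transformations
preserve integrality.
\end{IEEEproof}

In the rest of the paper the network is in this normal form, $n$ counts $Z$
too, and $H=O(nW)$.

\section{Small weights}
\label{sec:small}

\subsection{Warm-up: why sample scenarios}

Suppose that time is discrete. A natural procedure starts with all the tasks
at time $0$, branches on the first variable to be observed, and postpones a
task whenever a branch shows that it is too early. This uses polynomial
space. However, each level may repeat its recursive calls about $nH$ times,
for a total of about $(nH)^k$.

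The overhead $nH$ becomes harmless if it is paid only once every
$b\approx\log(nH)$ observations. A tree of depth $b$ also fits in memory. But
postponing an observation task can change which variables come first, and
then the tree changes too. A table covering all the possible trees has about
$(2k)^b$ entries, which is too many.

We avoid trees altogether. A set $U\subseteq\Sigma[h]$ is
\emph{$b$-universal} if every assignment of $b$ free variables extends to a
scenario in $U$. Naor, Schulman and Srinivasan~\cite{NSS} construct such a
set deterministically, with size $O(2^b\,b^{O(\log b)}\log(2k))$, in time
polynomial in this bound and in $k$. Every branch of every decision tree of
depth $b$ is followed by some member of $U$. So we keep one schedule for each
member of $U$, and only ever postpone tasks in these schedules.

\subsection{Queries and grids}

\begin{defn}[Query, witness]
A \emph{query} $(h,r,A)$ consists of a partial scenario $h$, rational release
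times $r\colon\T\to[0,\infty)$, and a set $A\subseteq\T$ such that
$r(X)\le r(O_p)$ for all $X\in A$ and all free $p$. A \emph{witness} for it is
a solution $\sigma$ on $h$ such that, for all $s$, we have
$r(X)\le\sigma(s,X)\le H$ for $X\in\T$ and $\sigma(s,X)=r(X)$ for $X\in A$.
\end{defn}

By Lemma~\ref{lem:normal}, we have to decide whether $(\emptyset,0,\{Z\})$
has a witness. Fix a parameter $b\ge1$. In a query with at least one but
fewer than $b$ free variables, $b$ stands for their number.

For a schedule $x$, let $p_1(x),p_2(x),\dots$ be the free variables sorted by
$x(O_p)$, with ties broken by a fixed order. Let $t_j(x)$ be the time at which
$x$ observes $p_j(x)$. We use two immediate facts. The free variables observed
before $t_j(x)$ are among $p_1(x),\dots,p_{j-1}(x)$. Also, if $x$ and $x'$
agree up to $t_j(x)$, then they have the same first $j$ variables and
$t_j(x')=t_j(x)$.

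A strategy may need reaction times exponentially small in $k$~\cite{CoR}, so
no single grid of polynomial size serves the whole recursion. Each query
therefore has its own grid, which only has to fit the next $b$ observations.

\begin{defn}[Grid]
The \emph{anchors} of a query are the integers and the numbers $r(X)+i$, for
$X\in\T$ and $i\in\mathbb{Z}$. Cut each interval between consecutive anchors
into $M=n2^b+2$ equal parts. The endpoints of these parts form the
\emph{grid} $G$. For $t\in G$, let $t^+$ be the next point of $G$.
\end{defn}

\begin{lem}[Witnesses fit the grid]
\label{lem:grid}
If a query with free variables has a witness, then it has a witness $\sigma$
with the following property. For every $s$ and every $t\in G$ with
$t\le t_b(\sigma(s))$, no value of $\sigma(s)$ lies strictly between $t$ and
$t^+$.
\end{lem}
\begin{IEEEproof}
Take any witness $\sigma$, and call a value $\sigma(s,X)$ \emph{early} if it
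is at most $t_b(\sigma(s))$. Let $g(s)$ extend $h$ with the values that $s$
gives to the first $b-1$ variables of $\sigma(s)$. If $s'\in\Sigma[g(s)]$,
then $\sigma(s)$ and $\sigma(s')$ agree up to $t_b(\sigma(s))$ by
Lemma~\ref{lem:local}, and so $g(s')=g(s)$. Hence the sets $\Sigma[g(s)]$
partition $\Sigma[h]$ into $2^{b-1}$ classes, and each class contributes at
most $n$ early values.

We define a retiming that fixes the anchors. Let $e_0<e'$ be consecutive
anchors, and number the grid points from $e_0$ to $e'$ as $0,\dots,M$. Let
$e_1<\dots<e_q$ be the integer translates of early values that lie in
$(e_0,e')$, and put $e_{q+1}=e'$. Then $q\le n2^{b-1}$, so $2q+2\le M$. For
$0\le i\le q$, send $e_i$ to grid point $2i$. Send the finitely many integer
translates of values of $\sigma$ in $(e_i,e_{i+1})$, in order, strictly
between grid points $2i+1$ and $2i+2$. Do this periodically, and interpolate
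linearly.

By Lemma~\ref{lem:closure} the retimed map, again called $\sigma$, is a
witness. Its early values lie in $G$, and none of its values lies in
$(e,e^+)$ for an early value $e$. Suppose that $t<\sigma(s,X)<t^+$ with
$t\in G$. This value is not early, so it exceeds $e=t_b(\sigma(s))$. As $e$
is early, we get $e\le t$ and $e\ne t$. Thus $t>t_b(\sigma(s))$.
\end{IEEEproof}

\subsection{The algorithm}

The algorithm keeps a schedule $x_u\colon\T\to G$ for each \emph{sample}
$u\in U$. From the current $x_u$ we derive the following objects:
\begin{itemize}
\item the time $t_u=t_b(x_u)$;
\item the \emph{past tasks} of $u$, namely those with $x_u(X)\le t_u$;
\item the partial scenario $g_u$, which extends $h$ with the values that $u$
gives to $p_1(x_u),\dots,p_b(x_u)$;
\item the release times $r_u(X)=\max\{r(X),\min\{x_u(X),t_u^+\}\}$.
\end{itemize}
We always have $x_u\ge r$. So $r_u(X)=x_u(X)\le t_u$ for past tasks, and
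$r_u(X)\ge t_u^+$ for the others. Moreover $r_u(O_p)\ge t_u$ for every $p$
that is free in $g_u$. Hence $(g_u,r_u,\{X\})$ is a query for each past task
$X$.

\medskip
\noindent\textbf{Algorithm} $\Solve(h,r,A)$.
\begin{enumerate}
\item If some $r(X)$ exceeds $H$, return \emph{false}. If no variable is
free, the query is an STN, so answer it by the Bellman--Ford algorithm.
\item Build a $b$-universal set $U\subseteq\Sigma[h]$. For each $u\in U$, set
$x_u=r$ and leave $u$ unmarked.
\item Repeatedly perform the first of these steps that is possible.
\begin{itemize}
\item \emph{Comparison.} Find $u,v\in U$ and a past task $X$ of $u$ such that
$x_v(X)>x_u(X)$ and $v$ coincides with $u$ on every free variable observed
before $x_u(X)$ in $x_u$. Postpone $(u,X)$.
\item \emph{Look-ahead.} Take an unmarked $u$, and call
$\Solve(g_u,r_u,\{X\})$ for each past task $X$ of $u$. If the call for some
$X$ returns \emph{false}, postpone $(u,X)$ for one such $X$. Otherwise mark
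$u$.
\item Return \emph{true}.
\end{itemize}
\end{enumerate}
To \emph{postpone} $(u,X)$, return \emph{false} if $X\in A$ or $x_u(X)=H$.
Otherwise replace $x_u(X)$ by $x_u(X)^+$ and unmark $u$.
\medskip

The algorithm terminates, since $G\cap[0,H]$ is finite. We prove the next two
lemmas together, by induction on the number of free variables. Both are clear
when the algorithm stops in step~1.

\begin{lem}
\label{lem:complete}
If the query has a witness, then $\Solve$ returns true.
\end{lem}
\begin{IEEEproof}
Fix a witness $\sigma$ as in Lemma~\ref{lem:grid}. We maintain the invariant
$x_u\le\sigma(u)$ for all $u$, which holds initially. It implies
$t_u\le t_b(\sigma(u))$. It suffices to show that $\sigma(u,X)>x_u(X)$
whenever $(u,X)$ is postponed. Indeed, this gives $X\notin A$ and $x_u(X)<H$.
Since $x_u(X)\le t_u$, Lemma~\ref{lem:grid} then gives
$\sigma(u,X)\ge x_u(X)^+$. So suppose instead that $\sigma(u,X)=x_u(X)$.

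Consider a comparison step. Every variable observed before $x_u(X)$ in
$\sigma(u)$ is also observed before $x_u(X)$ in $x_u$. By
Lemma~\ref{lem:local}, $\sigma(v,X)=x_u(X)<x_v(X)$. This contradicts the
invariant.

Consider a look-ahead step, and let $s\in\Sigma[g_u]$. Every free variable
observed before $t_u$ in $\sigma(u)$ is observed before $t_u$ in $x_u$, and so
is assigned by $g_u$. Hence $\sigma(s)$ and $\sigma(u)$ agree up to $t_u$. In
particular $\sigma(s,X)=r_u(X)$ and $t_u\le t_b(\sigma(s))$. For any task
$Y$ there are two cases. If $\sigma(s,Y)\le t_u$, then
$\sigma(s,Y)=\sigma(u,Y)\ge x_u(Y)$. Otherwise $\sigma(s,Y)\ge t_u^+$ by
Lemma~\ref{lem:grid}. Together with $\sigma(s)\ge r$, this gives
$\sigma(s)\ge r_u$. So the restriction of $\sigma$ to $\Sigma[g_u]$ is a
witness for $(g_u,r_u,\{X\})$. By induction, the call did not return
\emph{false}.
\end{IEEEproof}

\begin{lem}
\label{lem:sound}
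If $\Solve$ returns true, then the query has a witness.
\end{lem}
\begin{IEEEproof}
Consider the final schedules, for which no comparison step is possible. We
first show that they fit together into a decision tree. Let $1\le j\le b$.

(a) \emph{If $u,v\in U$ coincide on the first $j-1$ variables of $x_u$, then
$x_u$ and $x_v$ agree up to $t_j(x_u)$.} Otherwise, choose $X$ with
$x_u(X)\ne x_v(X)$ so that $t=\min\{x_u(X),x_v(X)\}\le t_j(x_u)$ is as small
as possible. The same free variables are observed before $t$ in $x_u$ and in
$x_v$, and they are among the first $j-1$ variables of $x_u$. So $u$ and $v$
coincide on them. There are fewer than $b$ of them, so
$t\le\min\{t_u,t_v\}$. Hence a comparison step applies to the sample that
executes $X$ at $t$, a contradiction.

(b) \emph{Every $s\in\Sigma[h]$ lies in some $\Sigma[g_u]$.} Suppose that $u$
coincides with $s$ on the first $j-1$ variables of $x_u$, which is vacuous for
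$j=1$. By universality, some $v\in U$ coincides with $s$ on the first $j$
variables of $x_u$. By (a), these are also the first $j$ variables of $x_v$.
Iterate up to $j=b$.

(c) \emph{If $s\in\Sigma[g_u]$ and $s'\in\Sigma[g_v]$ coincide on the first
$j-1$ variables of $x_u$, then $x_u$ and $x_v$ agree up to $t_j(x_u)$.} By
induction on $j$, the schedules $x_u$ and $x_v$ have the same first $j-1$
variables. On these, $u$, $s$, $s'$ and $v$ all coincide, so (a) applies.

Taking $s=s'$ and $j=b$ in (c) shows that any two sets $\Sigma[g_u]$ are
equal or disjoint. By (b), they partition $\Sigma[h]$. Choose one sample $u$
for each class. It is marked, so by induction $(g_u,r_u,\{X\})$ has a witness
for each past task $X$. Let $\tau_u$ be the pointwise minimum of these
witnesses. By Lemma~\ref{lem:closure}, $\tau_u$ is a solution on $g_u$. It
lies between $r_u$ and $H$, equals $x_u$ on the past tasks, and exceeds $t_u$
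on the others.

Define $\sigma$ to be $\tau_u$ on the class of $u$. It satisfies the
constraints and lies between $r$ and $H$. A task $X\in A$ is never postponed,
so $x_u(X)=r(X)\le r(O_p)\le x_u(O_p)$ for every free $p$. Thus $X$ is a past
task of every sample, and $\sigma(s,X)=r(X)$.

It remains to check causality. Let $s,s'$ differ only in $p$ and lie in the
classes of $u,v$, and suppose that $\sigma(s,X)\le\sigma(s,O_p)$. If $g_u$
does not assign $p$, then $u=v$ and we use the causality of $\tau_u$.
Otherwise $p=p_j(x_u)$ for some $j\le b$. Then
$\sigma(s,X)\le\sigma(s,O_p)=t_j(x_u)\le t_u$, so $X$ is a past task of $u$
and $\sigma(s,X)=x_u(X)$. By (c), $x_v(X)=x_u(X)\le t_j(x_v)\le t_v$. So $X$
is a past task of $v$ as well, and $\sigma(s',X)=\sigma(s,X)$.
\end{IEEEproof}

\begin{thm}
\label{thm:small}
For every fixed $\eta>0$, CSTN-DC can be decided in time
$(4+\eta)^k(LW)^{O(1)}$ and space $(LW)^{O(1)}$. Integer-time CSTN-DC can be
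decided in time $(2+\eta)^k(LW)^{O(1)}$ within the same space.
\end{thm}
\begin{IEEEproof}
Run $\Solve(\emptyset,0,\{Z\})$, which is correct by
Lemmas~\ref{lem:normal}, \ref{lem:complete} and~\ref{lem:sound}. A grid has
$\gamma=O(2^bn^2H)$ points in $[0,H]$. In one call, each $x_u$ takes at most
$n\gamma$ values, and each value causes at most $n$ recursive calls. So one
call makes at most
\[
Q=O(|U|\,n^2\gamma)\le 4^b\,b^{O(\log b)}(nW)^{O(1)}
\]
recursive calls. The recursion has depth $\lceil k/b\rceil$. Denominators are
multiplied by $M$ at each level, so all the numbers have
$O(k(b+\log n)+\log H)$ bits. The remaining work of one call is polynomial in
$Q$ and $L$. Hence the total time is $Q^{k/b}(2^bLW)^{O(1)}$. Each level stores
only its sample schedules, so the space is $2^{O(b)}L^{O(1)}$.

Take $b=\lceil C\log_2(2nW)\rceil$. For a large enough constant $C=C(\eta)$,
we have $Q^{1/b}\le4+\eta$, and also $2^b=(nW)^{O(1)}$.

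For integer times, require witnesses to be integer-valued and take
$G=\mathbb{Z}$. Lemma~\ref{lem:grid} becomes trivial, and the other proofs
are unchanged. Now $\gamma=H+1$, so the factor $4^b$ in $Q$ becomes $2^b$.
\end{IEEEproof}

\begin{rem}[Execution]
A strategy can also be executed within these bounds, although it may be too
large to store. The final schedules $x_u$ prescribe what to do up to the
$b$-th observation. The planner then knows the class $\Sigma[g_u]$ of the
actual scenario, and calls $\Solve(g_u,r_u,A_u)$, where $A_u$ is the set of
past tasks of $u$. This query has the witness $\tau_u$, and any of its
witnesses can replace $\tau_u$ in the proof of Lemma~\ref{lem:sound}.
\end{rem}

\begin{rem}[Optimality]
The Strong Exponential Time Hypothesis~\cite{IP} excludes time
$(2-\eta)^kL^{O(1)}$ for both problems, even with $W=1$ and unlimited memory.
This follows from a coNP-hardness reduction in the style of~\cite{CoR}. Given
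a CNF formula with $k$ variables and $m\ge2$ clauses, take $k$ unconstrained
observation tasks and a task $X_j$ for each $j\in\mathbb{Z}_m$. For each
literal $l$ of clause $j$, add the constraint $(X_{j+1}-X_j\le-1,\,l)$. A
satisfying assignment creates a negative cycle. If there is none, the
applicable constraints are acyclic in every scenario, so the planner can
observe all the variables first and then schedule the tasks $X_j$ at integer
times.
\end{rem}

\section{Arbitrary weights}
\label{sec:large}

When $W$ is exponential, tasks cannot be postponed one step at a time. We
compute all the postponements of a block of observations together, as a least
fixed point. This needs a single monotone map for the whole block, so we now
include every possible order of its observations.

\subsection{Least fixed points}

We use the following result, which rests on the price search of
OpenAI~\cite{OAI}. See~\cite{Comin} for another account of that search.

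\begin{thm}[{Fearnley \cite[Theorem~4.1]{Fearnley}}]
\label{thm:contraction}
Let $\beta,\varepsilon\in(0,1)$ be rational, and let
$f\colon[0,1]^N\to[0,1]^N$ be given by an oracle and satisfy
$\|f(x)-f(y)\|_\infty\le(1-\beta)\|x-y\|_\infty$. A point $x$ with
$\|f(x)-x\|_\infty\le\varepsilon$ can be found with a number of queries and a
running time polynomial in $N$ and in the lengths of $\beta$ and
$\varepsilon$.
\end{thm}

\begin{defn}[Tame map]
Let $R\ge1$ be an integer. A map $F$ from $\{0,\dots,R\}^N$ to itself is
\emph{tame} if it is monotone, $F(x)\ge x$, and
$F(\min\{x+q,R\})\le F(x)+q$ for all $x$ and all integers $q\ge0$. Operations
with scalars act on every coordinate.
\end{defn}

A tame map has a least fixed point, because it is monotone. The next proof
combines discounting, as in~\cite{ZP}, with the Lov\'asz
extension~\cite{Lovasz}. The extension lets us query $F$ at integer points
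only, so that numbers do not grow from one level of our recursion to the next.

\begin{lem}
\label{lem:lfp}
The least fixed point $x^*$ of a tame map can be computed with a number of
evaluations and a running time polynomial in $N$ and $\log R$.
\end{lem}
\begin{IEEEproof}
For $x\in[0,R]^N$, let
\[
\tilde F(x)=\int_0^1F(\lfloor x+\theta\rfloor)\,d\theta .
\]
The point $\lfloor x+\theta\rfloor$ takes at most $N+1$ values for
$\theta\in[0,1)$, and its average is $x$. So $\tilde F(x)$ can be computed
from $N+1$ evaluations of $F$. The map $\tilde F$ is monotone and extends
$F$.

It is also nonexpansive. Let $a=\|x-y\|_\infty$, and write
$\theta+a=\theta'+q$ with $\theta'\in[0,1)$ and $q$ an integer. Then
$\lfloor x+\theta\rfloor\le\min\{\lfloor y+\theta'\rfloor+q,R\}$, and so
$F(\lfloor x+\theta\rfloor)\le F(\lfloor y+\theta'\rfloor)+q$. When $\theta$
is uniform, $\theta'$ is uniform and $q$ has mean $a$. Hence
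$\tilde F(x)\le\tilde F(y)+a$, and symmetrically.

Let $\beta=1/(8NR)$ and $f=(1-\beta)\tilde F$. After rescaling the cube,
Theorem~\ref{thm:contraction} gives $x$ with $\|f(x)-x\|_\infty\le\beta/4$.
This point is within $1/4$ of the fixed point of $f$. That fixed point is at
most $x^*$, because $f$ is a monotone contraction and $f(x^*)\le x^*$.
Therefore $\lfloor x+\theta\rfloor\le x^*$ for $\theta<3/4$.

On the other hand, $\tilde F(x)-x\le\beta R+\beta/4\le1/(4N)$ in each
coordinate. For $z=\lfloor x+\theta\rfloor$, the sum of the coordinates of
$F(z)-z$ is a nonnegative integer, and its average over $\theta$ is at most
$1/4$. So it vanishes for some $\theta<3/4$, and then $z=x^*$. Thus $x^*$ is
the least fixed point among the at most $N+1$ points
$\lfloor x+\theta\rfloor$.
\end{IEEEproof}

\subsection{Capped solutions}

Let $K=n2^k$ and $R=KH+1$, so that $\log R$ is polynomial in $L$.

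\begin{defn}[Capped solution]
A \emph{capped solution on $h$} is a causal map
$\sigma\colon\Sigma[h]\times\T\to\{0,\dots,R\}$ such that
\[
\sigma(s,X)\ge\min\{R,\ \sigma(s,Y)-K\delta\}
\]
for every constraint $Y-X\le\delta$ that applies in $s$.
\end{defn}

The constant $R$ is a capped solution, and capped solutions are closed under
minimum, as in Lemma~\ref{lem:closure}. So for each $r\in\{0,\dots,R\}^\T$
there is a least capped solution $\sigma_{h,r}$ on $h$ with
$\sigma_{h,r}(s)\ge r$ for all $s$. Our recursion computes the vector
\[
\mu_h(r)(X)=\min_{s\in\Sigma[h]}\sigma_{h,r}(s,X).
\]

\begin{lem}
\label{lem:mu}
Each map $\mu_h$ is tame. The network is dynamically controllable iff
$\mu_\emptyset(0)(Z)=0$.
\end{lem}
\begin{IEEEproof}
Clearly $\mu_h$ is monotone and $\mu_h(r)\ge r$. If $\sigma$ is a capped
solution, then so is $\min\{\sigma+q,R\}$. Indeed, the conditions for $(s,X)$
are trivial where the new value is $R$, and are inherited from $\sigma$
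elsewhere. This gives the last requirement of tameness.

A solution as in Lemma~\ref{lem:normal} has at most $K$ distinct fractional
parts, one of which is $0$. A retiming sends them, in order, to
$0,1/K,2/K,\dots$. Multiplying by $K$ gives a capped solution with $Z$ at $0$.

Conversely, suppose that $\sigma=\sigma_{\emptyset,0}$ has $\sigma(s,Z)=0$ for
some $s$. Lemma~\ref{lem:local} with $t=0$ gives the same for all $s$. The
constraints $X-Z\le H$ then bound all the values by $KH<R$. So the cap is
never active, and $\sigma/K$ is a solution as in Lemma~\ref{lem:normal}.
\end{IEEEproof}

\subsection{The algorithm}

If $h$ is a total scenario, then $\mu_h(r)$ is the least fixed point of a tame
map: raise each $x(X)$ to the maximum of itself, $r(X)$, and the numbers
$\min\{R,x(Y)-K\delta\}$ over the applicable constraints $Y-X\le\delta$. So
Lemma~\ref{lem:lfp} computes it in polynomial time.

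Otherwise fix $b\ge1$, at most the number of free variables. A \emph{node} is
a partial scenario $g$ that extends $h$ by at most $b$ variables. It is a
\emph{leaf} if it extends $h$ by exactly $b$. We write $g[a/p]$ for $g$ with
$p$ set to $a$. We consider vectors $x$ with an entry
$x(g,X)\in\{0,\dots,R\}$ for each node $g$ and task $X$. This entry is meant
as a lower bound on the time of $X$ throughout $\Sigma[g]$.

\begin{defn}[Block map]
Let $F(x)(g,X)$ be the maximum of the following numbers:
\begin{enumerate}
\item[(i)] $r(X)$;
\item[(ii)] $x(g',X)$, for each node $g'\subseteq g$, including $g$;
\item[(iii)] $\min\{x(g[0/p],X),\,x(g[1/p],X)\}$, for each $p$ free in $g$,
if $g$ is not a leaf;
\item[(iv)] $\min\{x(g[1-g(p)/p],X),\,x(g,O_p)+1\}$, for each $p$ assigned by
$g$ but not by $h$;
\item[(v)] $\mu_g(x(g,\cdot))(X)$, if $g$ is a leaf.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:mu}, $F$ is tame.

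\begin{lem}
\label{lem:block}
If $x$ is the least fixed point of $F$, then $x(h,\cdot)=\mu_h(r)$.
\end{lem}
\begin{IEEEproof}
Let $y(g,X)=\min_{s\in\Sigma[g]}\sigma_{h,r}(s,X)$. We check that each of the
numbers (i)--(v), computed from $y$, is at most $y(g,X)$. This is clear for
(i)--(iii). For (iv), take $s\in\Sigma[g]$ attaining $y(g,X)$. If
$\sigma_{h,r}(s,X)\le\sigma_{h,r}(s,O_p)$, then causality bounds the first
term of the minimum by $y(g,X)$. Otherwise integrality bounds the second. For
(v), the restriction of $\sigma_{h,r}$ to $\Sigma[g]$ is a capped solution on
$g$ above $y(g,\cdot)$. So $y$ is a fixed point, and
$x(h,\cdot)\le y(h,\cdot)=\mu_h(r)$.

For the reverse inequality we build a capped solution from $x$. For a node
$g$, let $t_g$ be the minimum of $x(g,O_p)$ over the variables $p$ free in
$g$, or $R$ if there are none. Grow a binary tree from $h$, splitting each
non-leaf $g$ on a variable that attains $t_g$. For each leaf $g$ of this
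tree, let $\sigma$ equal $\sigma_{g,x(g,\cdot)}$ on $\Sigma[g]$. Then $\sigma$
satisfies the capped constraints, and $\sigma(s)\ge r$ by (i). We claim that,
for every node $g$ of the tree and every task $X$:
\begin{enumerate}
\item[(A)] $\min_{s\in\Sigma[g]}\sigma(s,X)=x(g,X)$;
\item[(B)] if $x(g,X)\le t_g$, then $\sigma(s,X)=x(g,X)$ for all
$s\in\Sigma[g]$.
\end{enumerate}
At a leaf, (A) follows from (v) and from $\mu_g(x(g,\cdot))\ge x(g,\cdot)$.
No variable free in $g$ is observed before $t_g$, so (B) follows from (A) and
Lemma~\ref{lem:local}.

Now let $g$ be split on $p$, with children $g_0,g_1$ that satisfy the claim.
By (ii) and (iii), $x(g,X)=\min\{x(g_0,X),x(g_1,X)\}$, which gives (A).
Suppose that $x(g,X)\le t_g$, and say that $x(g_0,X)=x(g,X)$. By (ii),
$x(g_0,O_p)+1>t_g\ge x(g_0,X)$. So (iv) at $g_0$ forces
$x(g_1,X)\le x(g_0,X)$, and both children have the value $x(g,X)$. By (ii)
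again, $t_{g_0},t_{g_1}\ge t_g$. Hence (B) for the children gives (B) for $g$.

Finally, we check that $\sigma$ is causal. Let $s,s'$ differ only in $p$, and
suppose that $\sigma(s,X)\le\sigma(s,O_p)$. If $s$ and $s'$ reach the same
leaf, we use causality there. Otherwise they part at a node $g$ that is split
on $p$. By (B), $\sigma(s,O_p)=t_g$. By (A), $x(g,X)\le\sigma(s,X)\le t_g$.
By (B) again, $\sigma(s',X)=\sigma(s,X)$.

Thus $\sigma\ge\sigma_{h,r}$, and (A) at $h$ gives $x(h,\cdot)\ge\mu_h(r)$.
\end{IEEEproof}

\begin{thm}
\label{thm:large}
CSTN-DC, with rational weights given in binary, can be decided in time
$2^{O(k\log k)}L^{O(1)}$ and space $L^{O(1)}$.
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:mu}, it suffices to compute $\mu_\emptyset(0)$. We may
assume $k\ge1$. Compute $\mu_h(r)$ by applying Lemma~\ref{lem:lfp} to the
block map, evaluating (v) by recursive calls. This is correct by
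Lemma~\ref{lem:block}. Take
\[
b=\max\left\{1,\left\lfloor\frac{\log L}{\log(2k+1)}\right\rfloor\right\},
\]
or the number of free variables if that is smaller. There are at most
$(2k+1)^b=O(L)$ nodes, and every call has the same range $\{0,\dots,R\}$. So
there is an absolute constant $c$ such that one call makes at most $L^c$
recursive calls and does at most $L^c$ other work. The depth of the recursion
is at most $k$, which gives polynomial space. The depth is also at most
$1+2k\log(2k+1)/\log L$, so the time is $L^{O(1)}(2k+1)^{2ck}$.
\end{IEEEproof}

\section{Conclusion}

Our first result is a polynomial-space algorithm for CSTN-DC with small
weights, whose running time is single-exponential in the number of variables.
It rests on two properties of CSTNs. Solutions are closed under minimum, so
the planner never has to guess the order of the observations. Moreover, the
next $b$ observations involve only $2^b$ branches, all of which are met by
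one universal set of scenarios. The algorithm does nothing but compare sample
schedules, postpone tasks and check STNs. Its parameter $b$ trades memory for
time, which makes it a natural candidate for experiments.

Our second result shows that CSTN-DC is fixed-parameter tractable in
polynomial space for all weights. The extra factor $\log k$ in the exponent
comes from listing all the possible first observations in the block map.
Whether it can be removed is open. It is also open whether polynomial space
allows the base $2+\eta$ with small weights when reaction times can be
arbitrarily short.

\end{document}
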